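\documentclass[12pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of Brown's Theorem on Quasi-multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~G.~Brown showed that the quasi-multipliers and the multipliers of a
$\sigma$-unital $C^*$-algebra coincide exactly when the algebra splits into a
dual summand and a locally unital summand. We give a short elementary proof.
The argument takes place near a single point of the spectrum of a maximal
abelian subalgebra, and it yields both summands at once.
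\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We regard a $C^*$-algebra $A$ as a subalgebra of the von Neumann algebra
$A^{**}$, whose identity is written $\one$. The left multipliers, multipliers,
and quasi-multipliers of $A$ form the sets
\begin{align*}
LM(A)&=\{T\in A^{**}:TA\subset A\},\\
M(A)&=LM(A)\cap LM(A)^*,\\
QM(A)&=\{T\in A^{**}:ATA\subset A\};
\end{align*}
see \cite[\S3.12]{P}. Thus $M(A)\subset LM(A)\subset QM(A)$.

Quasi-multipliers arose in the work of Akemann and Pedersen \cite{AP} on
semicontinuity, and their relation to one-sided multipliers was studied by
Lin \cite{L}, among others. Brown \cite[Theorem 2.4]{B} proved that, for
$\sigma$-unital $A$, the three sets above are equal precisely when $A$ is a
direct sum of two algebras, one dual and the other locally unital. This is
Theorem 2.2 below. The only earlier proof we know is the original one.

That proof uses open projections and central covers to study a decreasing
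sequence of ideals attached to a strictly positive element. Its main lemma
builds a quasi-multiplier which is not a multiplier from a sequence of
orthogonal hereditary subalgebras meeting these ideals, and the remaining work
is to find such sequences. This is done first to show that the intersection of
the ideals is dual and splits off. It is done again in the complementary
summand, where one separates a finite dimensional case and then two more
cases, according to whether certain ideals are essential.

We instead put the strictly positive element into a maximal abelian subalgebra
$C_0(X)$ and fix one point $x\in X$. Orthogonal sequences are then obtained
simply by shrinking neighborhoods of $x$ and of infinity. When this process
stops, we read off a function, non-zero at $x$, which either is a minimal
projection or generates an ideal with a local unit. The theorem follows, with
no use of open projections, central covers, essential ideals, or dimension
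arguments.

No result of \cite{B} is assumed, but two ideas are borrowed from it: the
orthogonal series in Lemma 2.1, which comes from \cite[Lemma 2.1]{B}, and the
use of local units in the easy direction of the theorem. Lemma 1.1 is a form
of the classical observation that isolated points in the spectrum of a maximal
abelian subalgebra give minimal projections; compare the characterization of
dual algebras in \cite{OY} and \cite[4.7.20]{D}.

\section{Preliminaries.}

Ideals are always closed and two-sided. We call $u\in A$ a \textit{local unit}
for an ideal $I$ if $ua=au=a$ for all $a\in I$. The algebra $A$ is
\textit{locally unital} if the ideals having a local unit have dense sum. It
is \textit{elementary} if it is isomorphic to the compact operators on a
non-zero Hilbert space, and \textit{dual} if it is a $c_0$-direct sum of
elementary algebras. The zero algebra is both dual and locally unital. A
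non-zero projection $p\in A$ is \textit{minimal} if $pAp=\bC p$.

We need three standard facts.

\begin{itemize}
\item[(a)] \textit{If $p$ is a minimal projection, then the Banach space $Ap$
is a Hilbert space, and the ideal $E$ generated by $p$ is elementary.} The
inner product is given by $\eta^*\xi=\langle\xi,\eta\rangle p$. Under left
multiplication on $Ap$, the elements $\xi\eta^*$, whose closed span is $E$,
act as the operators of rank at most one. The action of $E$ is faithful, since
$aAp=\{0\}$ implies $aE=\{0\}$.

\item[(b)] \textit{An elementary ideal is either contained in or orthogonal to
any given ideal}, because it is simple. In particular, the closed sum of any
family of elementary ideals is dual.

\item[(c)] \textit{If $\{a_n\}$ is a bounded sequence in $A$ with
$a_m^*a_n=a_ma_n^*=0$ for $m\ne n$, then $\sum a_n$ converges strongly in
$A^{**}$.} Indeed the $a_n$ have mutually orthogonal initial spaces and
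mutually orthogonal ranges.
\end{itemize}

Now let $C=C_0(X)$ be a maximal abelian $C^*$-subalgebra of $A$, so that every
element of $A$ commuting with $C$ lies in $C$. For open $W\subset X$, we write
$C_0(W)$ for the functions in $C$ that vanish off $W$, and $C_c(W)$ for the
dense subset of those with compact support in $W$. Maximality enters the proof
only through the next lemma.

\begin{lem}
Let $x\in X$, and suppose that some non-zero $v\in A$ satisfies $cv=c(x)v$ for
all $c\in C$. Then $C$ contains a minimal projection $p$ of $A$ with $p(x)=1$.
\end{lem}

\begin{proof}
We may take $\|v\|=1$. Passing to adjoints gives $v^*c=c(x)v^*$ for all
$c\in C$. So if $w=vav^*$ with $a\in A+\bC\one$, then
\[
cw=c(x)w=wc\qquad(c\in C).
\]
Hence $w\in C$, and the first equality shows that the function $w$ vanishes
off $x$. In particular $p=vv^*$, which is positive of norm one, is the
characteristic function of $\{x\}$, and $pAp\subset vAv^*\subset\bC p$.
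\end{proof}

\section{Results and Concluding Remarks.}

From now on $A$ is $\sigma$-unital. Fix a strictly positive element $e$, and
recall that $eA$ and $Ae$ are dense in $A$ \cite[\S3.10]{P}. By Zorn's lemma
$e$ lies in a maximal abelian $C^*$-subalgebra $C=C_0(X)$. The function $e$ is
positive at every point of $X$, since characters of $C$ extend to states of
$A$. For $\delta>0$ put
\[
V_\delta=\{y\in X:e(y)<\delta\}.
\]

\begin{lem}
Suppose that $QM(A)=M(A)$, and let $x\in X$. Then there are an open
neighborhood $U$ of $x$ and a number $\delta>0$ such that
\[
C_0(U\setminus\{x\})\,A\,C_0(V_\delta)=\{0\}.
\]
\end{lem}

\begin{proof}
Suppose that no such pair exists. Start with $\delta_1=\frac12$ and an open
neighborhood $U_1$ of $x$ with compact closure. Given $U_n$ and $\delta_n$, we
can choose
\[
f_n\in C_c(U_n\setminus\{x\}),\qquad g_n\in C_c(V_{\delta_n}),\qquad
a_n\in f_nAg_n\quad\text{with}\quad\|a_n\|=1.
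\]
Put $U_{n+1}=U_n\setminus\supp f_n$, and take $0<\delta_{n+1}\le\delta_n/2$ so
small that $e\ge\delta_{n+1}$ on $\supp g_n$. The $f_n$ have disjoint
supports, and so do the $g_n$. By (c), $T=\sum a_n$ exists in $A^{**}$.

From $g_ne=g_n\min(e,\delta_n)$ we get $\|a_ne\|\le\delta_n\le2^{-n}$. As $eA$
is dense in $A$, this has two consequences. First, $Te=\sum a_ne\in A$, so
$T\in LM(A)$. Second, $\|a_nb\|\to0$ for every $b\in A$.

By hypothesis $T$ is then a multiplier. Taking $h\in C$ equal to $1$ on $U_1$,
we find that $T=hT\in A$, and therefore $\|a_nT^*\|\to0$. But
$a_nT^*=a_na_n^*$ has norm one, a contradiction.
\end{proof}

\begin{thm}[Brown]
For a $\sigma$-unital $C^*$-algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $QM(A)=M(A)$.
\item[(ii)] $A=A_0\oplus A_1$, where $A_0$ is dual and $A_1$ is locally
unital.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $A_1$ be the closed sum of all ideals having a local
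unit in $A$, and let $A_0$ be the closed sum of the elementary ideals not
contained in $A_1$. By (b), $A_0$ is dual and orthogonal to $A_1$. By (a), the
ideal $N=A_0\oplus A_1$ contains every minimal projection. We show that $N=A$.

Fix $x\in X$, and take $U$ and $\delta$ from Lemma 2.1. Choose $f\in C_0(U)$
with $f(x)=1$, and put $u=\min(e/\delta,1)\in C$. Then
$e(\one-u)\in C_0(V_\delta)$, and
$(c-c(x)\one)f\in C_0(U\setminus\{x\})$ for each $c\in C$. Since $Ae$ is dense
in $A$, the lemma gives
\begin{equation}
(c-c(x)\one)\,fA(\one-u)=\{0\}\qquad(c\in C).
\end{equation}
If $fA(\one-u)=\{0\}$, then the ideal $I$ generated by $f$ satisfies
$I(\one-u)=\{0\}$ and, on taking adjoints, $(\one-u)I=\{0\}$; so $f\in A_1$.
Otherwise (2.1) lets us apply Lemma 1.1 to a non-zero $v\in fA(\one-u)$, and
we obtain a minimal projection $p\in C$ with $p(x)=1$. Either way, $N\cap C$
contains a function that does not vanish at $x$.

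Since $x$ was arbitrary, the ideal $N\cap C$ of $C_0(X)$ is all of $C_0(X)$.
Hence $e\in N$, and $A=N=A_0\oplus A_1$. Replacing each local unit by its
component in $A_1$ shows that $A_1$ is locally unital.

(ii)$\Rightarrow$(i). Let $T\in QM(A)$. Recall that $A$ is weak$^*$ dense in
$A^{**}$, where multiplication is separately weak$^*$ continuous. If $a$
belongs to an ideal with local unit $u$, then $ba=uba$ for all $b\in A$, and
hence $Ta=uTa\in A$. If $p$ is a minimal projection, then $Ap$ is reflexive by
(a), so it is weak$^*$ closed in $A^{**}$. Thus $A^{**}p=Ap$, and
$TApA\subset A$. By (ii), the ideals with a local unit and the sets $ApA$
together span a dense subspace of $A$. So $T\in LM(A)$. The same holds for
$T^*$, and therefore $T\in M(A)$.
\end{proof}

As in \cite{B}, the implication (ii)$\Rightarrow$(i) does not require
$\sigma$-unitality. The other implication used only that $LM(A)=M(A)$, so this
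condition too is equivalent to (i) and (ii), in agreement with
\cite[Proposition 2.7(i)]{B}.

We close with a familiar algebra in which the construction of Lemma 2.1 can be
seen explicitly; see \cite[\S3]{F}, where it is taken from \cite{L}.

\begin{example}
Let $A$ consist of the sequences of $2\times2$ matrices that converge to a
multiple of the matrix unit $E_{11}$. Let $C$ be the diagonal subalgebra and
$e=(E_{11}+2^{-n}E_{22})_{n\ge1}$. Then $X$ is the disjoint union of
$\bN\cup\{\infty\}$ and $\bN$. The conclusion of Lemma 2.1 fails at the one
non-isolated point, as is shown by the elements $a_n$ having $E_{12}$ in the
$n$th place and $0$ elsewhere. Their sum $T$ satisfies $Te\in A$ and
$eT=T\notin A$, so it is a left multiplier but not a multiplier.
\end{example}

\end{document}
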